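\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\ZF}{{\sf ZF}}
\newcommand{\DC}{{\sf DC}}
\newcommand{\AD}{{\sf AD}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Code}{\operatorname{Code}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\On}{\operatorname{ON}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\Pc}{\mathcal{P}_{\omega_1}}
\newcommand{\res}{\!\upharpoonright\!}

\title{The strength of universal Baireness without determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study models in which all sets of reals are universally Baire, with no
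determinacy assumed. Over $\ZF+\DC$, the statement that every set of reals is
$\R$-universally Baire is equiconsistent with $\AD_{\R}$, and the statement that
every set of reals is universally Baire is strictly stronger. We also show in
$\ZF$ that the latter statement yields elementary embeddings between the models
$L(\R,A)$ of successive generic extensions, as conjectured under $\AD^{+}$ in
\cite{LSW}. The proofs build on an argument from \cite{SY}.
\end{abstract}

\section{Introduction}

The problem of how much strength a regularity property carries on its own goes
back to Solovay \cite{So70} and Shelah \cite{Sh}, who showed that the Lebesgue
measurability of all sets of reals has the strength of an inaccessible cardinal.
Steel later showed that measurability, the Baire property and uniformization for
the projective sets do not together imply projective determinacy; see \cite{HS}.
Feng, Magidor, and Woodin \cite{FMW} isolated a much stronger regularity
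property, universal Baireness. Larson, Sargsyan, and Wilson \cite{LSW} built a
model of $\AD^{+}$ in which all sets of reals have it, starting from a limit of
Woodin cardinals and of strong cardinals. M\"uller \cite{Mu} proved that this
hypothesis is optimal for the conjunction of $\AD$ with universal Baireness.

M\"uller's lower bound assumes $\AD$, and so it leaves open how much of the
strength comes from universal Baireness itself. Without $\AD$, the lower bounds
that we can read off directly from the literature lie at $\omega$ or $\omega^{2}$
Woodin cardinals \cite{St,Tr}. We show that the strength reaches $\AD_{\R}$, and
we compute it exactly for $\R$-universal Baireness. This is the version for the
single forcing $\Col(\omega,\R)$, the choiceless form of
$2^{\aleph_0}$-universal Baireness.

\begin{mainthm}\label{main1}
The following theories are equiconsistent:
\begin{enumerate}
\item $\ZF+\DC+\AD_{\R}$,
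\item $\ZF+\DC+{}$``every set of reals is $\R$-universally Baire''.
\end{enumerate}
Moreover, $\ZF+\DC+{}$``every set of reals is universally Baire'' proves that
both are consistent.
\end{mainthm}

The same method settles a conjecture from \cite[Remark 9.6]{LSW}, where
$\AD^{+}$ is an additional hypothesis. We write $A^{W}$ for the canonical
extension of a universally Baire set $A$ to a generic extension $W$.

\begin{mainthm}\label{main2}
Assume $\ZF+{}$``every set of reals is universally Baire''. Let $A\subset\R$, and
let $G*H$ be generic over $V$ for any two-step iteration of set forcings. Then in
$V[G*H]$ there is a definable elementary embedding
\[ j\colon L(\R^{V[G]},A^{V[G]})\to L(\R^{V[G*H]},A^{V[G*H]}) \]
with $j(A^{V[G]})=A^{V[G*H]}$.
\end{mainthm}

The method is taken from Schindler and Yasuda \cite{SY}, who use it to force a
fragment of Martin's Maximum by $\IP_{\max}$. They pass to a collapse in which a
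structure of size continuum becomes countable, and they move statements about it
between the collapse and the ground model by absoluteness for universally Baire
predicates. To get this absoluteness, they uniformize a relation and extend the
uniformizing function digit by digit, a coding trick which they credit to
Sargsyan. We apply the trick to two other relations. One lists the ordinal
definable subsets of a countable set of reals. It bounds the number of ordinal
definable sets of reals, which under $\AD$ is the job of Wadge's lemma. The other
chooses witnesses for the sharp of $L(\R,A)$. The core model induction behind
Main Theorem \ref{main1} is that of Trang and Wilson \cite{TW}, and we use it only
through Theorem \ref{tw}. Obtaining embeddings from sharps follows Woodin's
proof of generic absoluteness for $L(\R)$ from large cardinals; see \cite{DM}.

For full universal Baireness we do not obtain the exact strength. With $\DC$ it
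lies strictly above $\AD_{\R}+\DC$, and \cite{SY} gives an upper bound. We also do
not decide whether it implies $\AD$ outright. A similar gap is known for the
supercompactness of $\omega_1$, from which Ikegami and Trang \cite{IT} derive the
determinacy of Suslin co-Suslin sets using hod pair capturing.

Section 2 collects definitions and the results we quote. Section 3 extends
uniformizing functions to generic extensions and derives a measure on
$\Pc(\R)$. Main Theorems \ref{main1} and \ref{main2} are proved in Sections 4
and 5 respectively.

\medskip
\noindent{\large\bf Notation.}
\begin{itemize}
\item The base theory is $\ZF$, and $\R=\omega^{\omega}$. Finite tuples of reals
and integers are coded recursively by reals.
\item A real $z$ codes a sequence $((z)_n : n\in\omega)$ of reals. Put
$\sigma_z=\{(z)_n\mid n\in\omega\}$.
\item $\Pc(X)$ is the set of nonempty countable subsets of $X$, and
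$\Col(\omega,Z)$ is $Z^{<\omega}$ ordered by reverse inclusion.
\item $\Theta$ is the least nonzero ordinal that is not a surjective image of
$\R$.
\item A set is $\mathrm{OD}(s)$ if it is definable from $s$ and ordinals. The
canonical well-order of such sets is $<_s$.
\end{itemize}

\section{Preliminaries}

\subsection{Universally Baire sets}

\begin{defn}
A set $A\subset\R$ is \emph{$Z$-universally Baire} if there are trees $T$ and $U$
on $\omega\times\On$ such that $A=p[T]$ and $\Col(\omega,Z)$ forces
$p[T]=\R\setminus p[U]$. It is \emph{universally Baire} if this holds for every
nonempty set $Z$.
\end{defn}

A tree on a well-ordered set has either a rank function or a leftmost branch.
Hence ``$x\in p[T]$'' and ``$p[T]\cap p[U]=\emptyset$'' are absolute between
transitive models of $\ZF$, and every Suslin relation can be uniformized.

Call a generic extension $W$ of $V$ a \emph{$Z$-extension} if it is contained in
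some $\Col(\omega,Z)$-generic extension of $V$. For $A$, $T$, and $U$ as above and
a $Z$-extension $W$, let $A^{W}=p[T]\cap W$. By absoluteness, $A^{W}$ is the
complement of $p[U]$ in $W$ and does not depend on the trees. Also
$A^{W'}\cap W=A^{W}$ whenever $W\subset W'$ are $Z$-extensions; in particular,
$A^{W}\cap V=A$.

\begin{lem}\label{absorb}
Every $\IP$-generic extension $V[G]$ is a $(\IP\times\omega)$-extension.
\end{lem}

\begin{proof}
Let $h\times c\subset\Col(\omega,\IP)\times\Col(\omega,\omega)$ be
$V[G]$-generic. In $V[h]$, the poset $\IP\times\Col(\omega,\omega)$ is countable
and atomless. So $V[G][h][c]$ is a Cohen extension of $V[h]$. Finally,
$\Col(\omega,\IP)\times\Col(\omega,\omega)$ has a dense subset isomorphic to
$\Col(\omega,\IP\times\omega)$.
\end{proof}

\subsection{Measures on $\Pc(X)$}

A \emph{measure} is a countably complete ultrafilter. A measure $\mu$ on $\Pc(X)$
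is \emph{fine} if $\{\sigma\mid x\in\sigma\}\in\mu$ for all $x\in X$. It is
\emph{normal} if
\[ \{\sigma\mid \forall x\in\sigma\ (\sigma\in Y_x)\}\in\mu \]
for every family $(Y_x : x\in X)$ of members of $\mu$. By induction on length,
normality extends to families indexed by $X^{<\omega}$. Dually, if almost every
$\sigma$ lies in $Y_r$ for some $r\in\sigma^{<\omega}$, then $Y_r\in\mu$ for some
$r$. We say $\omega_1$ is \emph{$X$-strongly compact} if $\Pc(X)$ carries a fine
measure.

\begin{thm}[Trang--Wilson, \cite{TW}]\label{tw}
The theory $\ZF+\DC+{}$``$\omega_1$ is $\Pw(\R)$-strongly compact'' is
equiconsistent with $\ZF+\DC+\AD_{\R}$.
\end{thm}

\begin{thm}\label{adr}
Assume $\ZF+\DC+\AD_{\R}$. Then every set of reals has the Baire property, and:
\begin{enumerate}
\item (Solovay, \cite{So78}) there is a normal fine measure on $\Pc(\R)$;
\item (Woodin, see \cite{La}) every set of reals is Suslin.
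\end{enumerate}
\end{thm}

\subsection{Sharps}

We use the basic theory of sharps of reals; see \cite{Kan}. The relation
$w=z^{\#}$ is $\Pi^1_2$. If $z^{\#}$ exists, then the uncountable cardinals are
indiscernibles for $(L[z],\in,z)$, the real $z^{\#}$ codes their theory, and
$L_{\kappa}[z]\prec L[z]$ for each of them. If $\omega_1$ carries a nonprincipal
measure $\nu$, then $L[\nu,z]$ has a measurable cardinal for every real $z$, and
so every real has a sharp.

\section{Uniformizing functions in generic extensions}

For the next three statements, assume that every set of reals is $Z$-universally
Baire, and let $W$ be a $Z$-extension.

We use the language of second order arithmetic with parameters from $\R^{V}$ and
with predicates for sets of reals in $V$. The predicate for $A$ is read as $A^{W}$
in $W$, and it may be applied to reals computed recursively from the variables.
A formula is \emph{arithmetical} if it has no real quantifiers.

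\begin{lem}\label{transfer}
If $\psi$ is arithmetical and $\forall\vec x\,\psi(\vec x)$ holds in $V$, then it
holds in $W$.
\end{lem}

\begin{proof}
Fix a pair of trees for each of the finitely many predicates in $\psi$, and put
$\lnot\psi$ into negation normal form. By recursion on its subformulae $\chi$, we
find trees in $V$ that project to the set defined by $\chi$, both in $V$ and in
$W$. The trees are chosen uniformly in the values of the free number variables.
For a predicate or a negated predicate, pull back one of the fixed trees along
the recursive map. The other atomic formulae define clopen sets. For $\lor$ and
$\exists n$, take disjoint unions of trees. For $\land$ and $\forall n$,
interleave them.

The tree for $\lnot\psi$ has no branch in $V$. So it has a rank function, and it
has no branch in $W$.
\end{proof}

For $f\colon\R\to\R$, let $\Code(f)=\{(x,m,n)\mid f(x)(m)=n\}$. The following is
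the argument of \cite[Section 5]{SY}, with Lemma \ref{transfer} in place of their
countable hull. It needs neither $\DC$ nor determinacy.

\begin{lem}\label{code}
Let $f\colon\R\to\R$. Then
\[ f^{W}(x)(m)=n\iff(x,m,n)\in\Code(f)^{W} \]
defines a total function $f^{W}\colon\R^{W}\to\R^{W}$ in $W$. Moreover,
$(\exists^{\R}B)^{W}=\exists^{\R}(B^{W})$ for every $B\subset\R^{2}$.
\end{lem}

\begin{proof}
The first assertion follows by applying Lemma \ref{transfer} to
\[ \forall x\,\forall m\,\exists! n\ (x,m,n)\in\Code(f). \]
Since $B$ is Suslin, we may choose $f$ such that $(x,f(x))\in B$ for all
$x\in\exists^{\R}B$. By Lemma \ref{transfer}, the sentences
\begin{gather*}
\forall x,y\ [(x,y)\in B\to x\in\exists^{\R}B],\\
\forall x,y\ [(x\in\exists^{\R}B\land\forall m\ (x,m,y(m))\in\Code(f))
   \to(x,y)\in B]
\end{gather*}
hold in $W$, where $\exists^{\R}B$ is a single predicate. The first gives
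$\exists^{\R}(B^{W})\subset(\exists^{\R}B)^{W}$. The second, with $y=f^{W}(x)$,
gives the other inclusion.
\end{proof}

\begin{cor}\label{proj}
Every sentence of the above language has the same truth value in $V$ and in $W$.
\end{cor}

\begin{proof}
By induction on $\varphi$, if $\varphi$ defines $A$ in $V$, then it defines $A^{W}$
in $W$. Real quantifiers are handled by Lemma \ref{code}, and all other steps by
Lemma \ref{transfer}.
\end{proof}

In particular, the hypothesis of productivity in \cite[Main Theorem 1]{SY} follows
from the other hypotheses there.

We now apply these lemmas in an extension where $\R^{V}$ is countable. That a
universally Baire property of countable sets is decided in this way is familiar
from \cite{FMW}.

\begin{lem}\label{measure}
Suppose every set of reals is $\R$-universally Baire. Then there are an ordinal
definable normal fine measure $\mu$ on $\Pc(\R)$ and an ordinal definable measure
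$\nu$ on $\omega_1$ which contains all tails. Consequently, every well-orderable
set of reals is countable.
\end{lem}

\begin{proof}
For $Y\subset\Pc(\R)$, let $\hat Y=\{z\mid\sigma_z\in Y\}$. Let
$G\subset\Col(\omega,\R)$ be generic, and let $W=V[G]$. By Lemma \ref{transfer},
whether $z\in\hat Y^{W}$ depends only on $\sigma_z$. Put $Y\in\mu$ if it is forced
that $z\in\hat Y^{W}$ for every $z$ with $\sigma_z=\R^{V}$. This statement has only
ground model parameters, so the empty condition decides it, by homogeneity. By
Lemma \ref{transfer}, the map $Y\mapsto\hat Y^{W}$ respects Boolean operations.
Hence $\mu$ is an ultrafilter, and it is ordinal definable.

If $Y=\{\sigma\mid x\in\sigma\}$, then $\hat Y^{W}=\{z\mid\exists n\ (z)_n=x\}$. So
$\mu$ is fine.

Let $(Y_x : x\in\R)$ be a family of members of $\mu$, with diagonal intersection
$D$. Let $B=\{(z,x)\mid z\in\hat Y_x\}$. By Lemma \ref{transfer}, for $z\in W$ and
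$x\in V$,
\[ (z,x)\in B^{W}\iff z\in\hat Y_x^{W},\qquad
   z\in\hat D^{W}\iff\forall n\ (z,(z)_n)\in B^{W}. \]
If $\sigma_z=\R^{V}$, then every $(z)_n$ is in $V$, and hence $z\in\hat D^{W}$. So
$\mu$ is normal. The same argument for a family indexed by $\omega$ shows that
$\mu$ is countably complete.

Let $\nu$ be the image of $\mu$ under the map that sends $\sigma$ to the supremum
of the ordinals coded by members of $\sigma$. It contains all tails because $\mu$
is fine. Given an $\omega_1$-sequence of reals, each digit is constant on a set in
$\nu$. By countable completeness the sequence is constant on a set in $\nu$, and
so it is not injective.
\end{proof}

\begin{cor}\label{sharps}
Suppose every set of reals is universally Baire. Then in every set generic
extension, every real has a sharp.
\end{cor}

\begin{proof}
This holds in $V$ by Lemma \ref{measure}, and it is a projective statement. Apply
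Lemma \ref{absorb} and Corollary \ref{proj}.
\end{proof}

\section{$\R$-universal Baireness and $\AD_{\R}$}

This section contains the proof of Main Theorem \ref{main1}. For an infinite
ordinal $\alpha$, let
\[ \Gamma_{\alpha}=\{X\subset\R\mid X\text{ is }\mathrm{OD}(s)
   \text{ for some }s\in\alpha^{\omega}\}. \]
For $s\in\alpha^{\omega}$, let $\eta_s$ be the order type of the $\mathrm{OD}(s)$
sets of reals under $<_s$. Let $h(\alpha)=\sup\{\eta_s\mid s\in\alpha^{\omega}\}$.

The next lemma is the main step. The classes $\Gamma_{\alpha}$ will serve as
canonical levels of $\Pw(\R)$, in the absence of a Wadge hierarchy.

\begin{lem}\label{bound}
Assume $\DC$, and suppose every set of reals is $\R$-universally Baire. Let
$\omega\leq\alpha<\Theta$. Then $\Gamma_{\alpha}$ is a surjective image of $\R$,
and $h(\alpha)<\Theta$.
\end{lem}

\begin{proof}
A surjection from $\R$ onto $\alpha$ induces a map
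$\pi\colon\R\to\alpha^{\omega}$, which is onto by countable choice. For $z\in\R$,
let $C(z)$ consist of the sets
\[ \{n\mid(z)_n\in a\}, \]
where $a\subset\sigma_z$ and $a$ is $\mathrm{OD}(\sigma_z,\pi(x))$ for some
$x\in\sigma_z$. Since $z$ enumerates $\sigma_z$, the set $C(z)$ is well-orderable.
So it is countable, by Lemma \ref{measure}. By uniformization, there is a function
$f\colon\R\to\R$ such that for all $z$,
\[ C(z)=\bigl\{\,\{n\mid f(z)(\langle k,n\rangle)=1\}\bigm|k\in\omega\,\bigr\}. \]

Let $\dot z$ be the $\Col(\omega,\R)$-name for the real that codes the generic
enumeration of $\R^{V}$. For $k\in\omega$, let $\tau_k$ be a name for
\[ \{(\dot z)_n\mid(\dot z,\langle k,n\rangle,1)\in\Code(f)^{V[\dot G]}\}. \]
The sequence $(\tau_k : k\in\omega)$ is defined from one pair of trees for
$\Code(f)$.

\medskip
{\bf Claim.} For every $X\in\Gamma_{\alpha}$, there are $p\in\R^{<\omega}$ and
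$k\in\omega$ such that $p\Vdash\tau_k=\check X$.

{\bf Proof.} Choose $x$ such that $X$ is $\mathrm{OD}(\pi(x))$. For every $z$, the
set $X\cap\sigma_z$ is $\mathrm{OD}(\sigma_z,\pi(x))$. Therefore $V$ satisfies
\[ \forall z\ \bigl[x\in\sigma_z\to\exists k\,\forall n\
   \bigl((z)_n\in X\leftrightarrow(z,\langle k,n\rangle,1)\in\Code(f)\bigr)\bigr]. \]
The formula in brackets is arithmetical in the predicates $X$ and $\Code(f)$. By
Lemma \ref{transfer}, the sentence holds in any $\Col(\omega,\R)$-generic extension
$V[G]$. Apply it to $z=\dot z^{G}$, for which $\sigma_z=\R^{V}$. We obtain $k$ such
that
\[ \tau_k^{G}=X^{V[G]}\cap\R^{V}=X. \]
Some $p\in G$ forces this. {\bf (Q.E.D. Claim.)}
\medskip

A pair $(p,k)$ works for at most one $X$. So there is a surjection
$\rho\colon\R\to\Gamma_{\alpha}$. Send $(x,y)$ to the $<_{\pi(x)}$-rank of
$\rho(y)$ among the $\mathrm{OD}(\pi(x))$ sets of reals, or to $0$ if $\rho(y)$ is
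not $\mathrm{OD}(\pi(x))$. This maps $\R^{2}$ onto $h(\alpha)$, and so
$h(\alpha)<\Theta$.
\end{proof}

\begin{thm}\label{inner}
Assume $\DC$, and suppose every set of reals is $\R$-universally Baire. Then there
are an ordinal $\theta$ and a set $E$ such that $N=L(\theta^{\omega})[E]$ contains
all reals and
\[ N\models\ZF+\DC+\text{``$\omega_1$ is $\Pw(\R)$-strongly compact''}. \]
\end{thm}

\begin{proof}
By countable choice, $\omega_1$ is regular. Also $\Theta$ has uncountable
cofinality, since countably many surjections from $\R$ can be chosen and joined
into one. Define
\[ \theta_0=\omega,\qquad\theta_{i+1}=\max(\theta_i,h(\theta_i))+1,\qquad
   \theta_i=\sup_{i'<i}\theta_{i'}\ \text{ for limit }i. \]
By Lemma \ref{bound}, $\theta_i<\Theta$ for all $i<\omega_1$. Let
$\theta=\sup_{i<\omega_1}\theta_i$. We allow $\theta=\Theta$. Note that
$\theta^{\omega}=\bigcup_{i<\omega_1}\theta_i^{\omega}$.

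Let $\Gamma=\Gamma_{\theta}$. For $\xi<\theta$ and $s\in\theta^{\omega}$, let
$e(\langle\xi\rangle^{\frown}s)$ be the $\xi$-th $\mathrm{OD}(s)$ set of reals under
$<_s$ if $\xi<\eta_s$, and let it be $\emptyset$ otherwise. If
$s\in\theta_i^{\omega}$, then $\eta_s\leq h(\theta_i)<\theta$. So
\[ e\colon\theta^{\omega}\to\Gamma \]
is an ordinal definable surjection.

\medskip
{\bf Claim.} There is an ordinal definable fine measure $\mathcal U$ on
$\Pc(\Gamma)$.

{\bf Proof.} Let $\mu$ and $\nu$ be as in Lemma \ref{measure}. For $i<\omega_1$,
take a surjection $\pi\colon\R\to\theta_i^{\omega}$, and let $\mu_i$ be the image of
$\mu$ under $\sigma\mapsto\pi[\sigma]$. This is a fine measure on
$\Pc(\theta_i^{\omega})$.

We check that $\mu_i$ does not depend on $\pi$. Let $\pi'$ be another such
surjection. For each $x$, we have $\{\sigma\mid\pi(x)\in\pi'[\sigma]\}\in\mu$, by
fineness. By normality, $\pi[\sigma]\subset\pi'[\sigma]$ for almost all $\sigma$.
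By symmetry, $\pi[\sigma]=\pi'[\sigma]$ for almost all $\sigma$. Thus the sequence
$(\mu_i : i<\omega_1)$ exists and is ordinal definable.

For $Y\subset\Pc(\Gamma)$, put
\[ Y\in\mathcal U\iff\bigl\{i<\omega_1\bigm|
   \{\tau\in\Pc(\theta_i^{\omega})\mid e[\tau]\in Y\}\in\mu_i\bigr\}\in\nu. \]
This is a measure because $\nu$ and the $\mu_i$ are measures. Given $X=e(s)$, we
have $s\in\theta_i^{\omega}$ for a tail of $i$. For each such $i$, we have
$X\in e[\tau]$ for $\mu_i$-almost all $\tau$. So $\mathcal U$ is fine.
{\bf (Q.E.D. Claim.)}
\medskip

Let
\[ E=\{(0,s,x)\mid s\in\theta^{\omega},\ x\in e(s)\}\cup
     \{(1,Y)\mid Y\in\mathcal U\}, \]
and let $N=L(\theta^{\omega})[E]$. This is a model of $\ZF$ which contains $\R$,
$e$, $\Gamma$, and $\mathcal U\cap N$. There is a surjection
\[ F\colon\On\times\theta^{\omega}\to N \]
which is definable over $N$ from $\theta$ and $E\cap N$. Since $\theta$ and $E$ are
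ordinal definable, every element of $N$ is $\mathrm{OD}(s)$ for some
$s\in\theta^{\omega}$. Hence $\Pw(\R)\cap N=\Gamma$.

Every $\omega$-sequence from $\theta^{\omega}$ is coded by a member of
$\theta^{\omega}$, and so it belongs to $N$. By countable choice, every countable
subset of $\Gamma$ is the $e$-image of such a sequence. It therefore belongs to $N$
and is countable there. Thus $\Pc(\Pw(\R))^{N}=\Pc(\Gamma)$, and
$\mathcal U\cap N$ is a fine measure on this set in $N$.

It remains to verify $\DC$ in $N$. Let $Q\in N$ be a relation on a set $D\in N$
such that every element of $D$ has a $Q$-successor, and let $a_0\in D$. By $\DC$ in
$V$, choose $s_0,s_1,\ldots\in\theta^{\omega}$ such that the following recursion
never stops: $a_{n+1}=F(\xi,s_n)$, where $\xi$ is least such that $F(\xi,s_n)$ is a
$Q$-successor of $a_n$. The sequence $(s_n : n\in\omega)$ is in $N$. Hence so is
$(a_n : n\in\omega)$.
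\end{proof}

For the converse we take ultrapowers of trees, in the manner of Martin and Woodin
\cite{MW}. We include the argument for completeness and claim no novelty for it.

\begin{thm}\label{converse}
Assume $\ZF+\DC+\AD_{\R}$. Then every set of reals is $\R$-universally Baire.
\end{thm}

\begin{proof}
Let $A\subset\R$. By Theorem \ref{adr}, fix a normal fine measure $\mu$ on
$\Pc(\R)$, and trees $T$ and $U$ on $\omega\times\lambda$ which project to $A$ and
to $\R\setminus A$. By $\DC$, the ultrapower of $\lambda$ by $\mu$ is well-ordered,
and we identify it with an ordinal. Let $T^{*}$ consist of the pairs
$(s,\langle[f_0],\dots,[f_{n-1}]\rangle)$ such that
\[ (s,\langle f_0(\sigma),\dots,f_{n-1}(\sigma)\rangle)\in T
   \quad\text{for almost all }\sigma. \]
Define $U^{*}$ in the same way. Constant functions give $p[T]\subset p[T^{*}]$.
Countable choice and countable completeness give the reverse inclusion. The same
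holds for $U$. So $p[T^{*}]=A$, and $p[T^{*}]\cap p[U^{*}]=\emptyset$ in every
generic extension.

Let $\dot x$ be a $\Col(\omega,\R)$-name for a real, and let $p$ be a condition. We
find an extension of $p$ which forces $\dot x\in p[T^{*}]\cup p[U^{*}]$.

For a condition $r$, let $x_r$ be the longest initial segment of $\dot x$ of length
at most $|r|$ that $r$ decides. By fineness and normality, almost every $\sigma$ is
infinite, satisfies $p\in\sigma^{<\omega}$, and has the property that
$\{r\in\sigma^{<\omega}\mid|x_r|\geq n\}$ is dense in $\sigma^{<\omega}$ for every
$n$. Fix such a $\sigma$, and give it the discrete topology. Then
$x_g=\bigcup_n x_{g\res n}$ is a real for comeager many $g\in\sigma^{\omega}$. By the
Baire property, there is $q\supset p$ in $\sigma^{<\omega}$ such that either
$x_g\in A$ for comeager many $g\supset q$, or $x_g\notin A$ for comeager many
$g\supset q$. By normality, the same $q$ and the same alternative work for almost
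all $\sigma$. By symmetry, we may assume that it is the first alternative.

When $x_g\in A$, let $\ell_g\in\lambda^{\omega}$ be leftmost with
$(x_g,\ell_g)\in[T]$. Say that $r\supset q$ \emph{settles $n$ at $\sigma$} if
$r\in\sigma^{<\omega}$, $|x_r|\geq n$, and $\ell_g\res n$ has a constant value
$t(r,n,\sigma)$ for comeager many $g\supset r$ in $\sigma^{\omega}$. Since all sets
have the Baire property, well-ordered unions of meager sets are meager, by the
Kuratowski--Ulam theorem. Hence for almost all $\sigma$, the conditions that settle
$n$ at $\sigma$ are dense below $q$ in $\sigma^{<\omega}$. By fineness and
normality,
\[ D_n=\{r\supset q\mid r\text{ settles $n$ at almost all }\sigma\} \]
is dense below $q$ in $\R^{<\omega}$.

For $r\in D_n$, let $t^{*}(r,n)$ be the sequence represented by
$\sigma\mapsto t(r,n,\sigma)$. Then $(x_r\res n,t^{*}(r,n))\in T^{*}$. If
$r\in D_n$ and $r'\in D_m$ are compatible and $n\leq m$, then
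$t^{*}(r,n)\subset t^{*}(r',m)$. So along any generic filter containing $q$, these
sequences form a branch which witnesses $\dot x\in p[T^{*}]$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}]
Theory (1) implies theory (2), by Theorem \ref{converse}. If (2) is consistent,
then so is (1), by Theorems \ref{inner} and \ref{tw}.

Now assume $\DC$ and that every set of reals is universally Baire. Let
$N=L(\theta^{\omega})[E]$ be given by Theorem \ref{inner}. Pass to a generic
extension $W$ in which the transitive closure of $\{\theta^{\omega},E\}$ is
countable, and let $z\in W$ be a real that codes the pair $(\theta^{\omega},E)$.
Then $N$ is definable in $L[z]$ from $z$, and $z^{\#}$ exists by Corollary
\ref{sharps}. So for any uncountable cardinal $\kappa$ of $W$, the level
$L_{\kappa}(\theta^{\omega})[E]$ is a model of $\ZF+\DC+{}$``$\omega_1$ is
$\Pw(\R)$-strongly compact''. This level is a set in $V$. By Theorems \ref{tw} and
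\ref{converse}, the theories (1) and (2) are consistent.
\end{proof}

\section{Embeddings between the models $L(\R,A)$}

This section contains the proof of Main Theorem \ref{main2}. We assume throughout
that every set of reals in $V$ is universally Baire. We do not assume $\DC$.

Work in $V$ or in a set generic extension of $V$, and let
$a\subset\sigma\subset\R$. We regard $L(\sigma,a)$ as a structure with constants
for $\sigma$ and $a$. There is a uniformly definable surjection
\[ F\colon\On\times\sigma^{<\omega}\to L(\sigma,a). \]

\begin{defn}
A closed unbounded class $I$ of ordinals is \emph{good for $(\sigma,a)$} if its
members are indiscernibles for $L(\sigma,a)$ over parameters from $\sigma$, and
$L_{\kappa}(\sigma,a)\prec L(\sigma,a)$ for all $\kappa\in I$. For such an $I$, let
\[ \Th(\sigma,a)=\{(\varphi,\vec x)\mid\vec x\in\sigma^{<\omega},\
   L(\sigma,a)\models\varphi(\vec x,\kappa_1,\dots,\kappa_n)\}, \]
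where $\kappa_1<\dots<\kappa_n$ are in $I$.
\end{defn}

As usual, satisfaction in $L(\sigma,a)$ is evaluated in the levels
$L_{\kappa}(\sigma,a)$ with $\kappa\in I$.

Good classes exist. Indeed, after forcing with $\Col(\omega,\sigma)$, some real $z$
codes $(\sigma,a)$, and $z^{\#}$ exists by Corollary \ref{sharps}. The model
$L(\sigma,a)$ and each member of $\sigma$ are definable in $L[z]$ from $z$. So the
uncountable cardinals of that extension form a good class, and by homogeneity this
class is definable before the forcing.

Two good classes have a closed unbounded intersection. Hence $\Th(\sigma,a)$ does
not depend on $I$, and it is unchanged by further set forcing. If
$\sigma=\sigma_z$, then $\Th(\sigma,a)$ can be read off, uniformly and recursively,
from the sharp of $z\oplus\{n\mid(z)_n\in a\}$.

For a set $S$ of pairs $(\varphi,\vec x)$, let $S\res\sigma$ consist of those pairs
in $S$ with $\vec x\in\sigma^{<\omega}$. The next lemma is the standard hull
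argument for sharps.

\begin{lem}\label{hull}
Let $\emptyset\neq\sigma\subset\sigma'\subset\R$, let $a'\subset\sigma'$, and let
$a=a'\cap\sigma$. The following are equivalent.
\begin{enumerate}
\item Whenever $\vec x\in\sigma^{<\omega}$ and
$(\varphi,\vec x^{\frown}y)\in\Th(\sigma',a')$ for some $y\in\sigma'$, there is
such a $y$ in $\sigma$.
\item $\Th(\sigma,a)=\Th(\sigma',a')\res\sigma$.
\end{enumerate}
If they hold, then there is a definable elementary embedding
$j\colon L(\sigma,a)\to L(\sigma',a')$ with $j(\sigma)=\sigma'$ and $j(a)=a'$.
\end{lem}

\begin{proof}
Assume (2). The existence of a witness $y$ in the distinguished set of reals is
expressed by a formula in $\vec x$. So it passes from $L(\sigma',a')$ to
$L(\sigma,a)$, and by (2) a witness there is also a witness in $L(\sigma',a')$.
This gives (1).

Assume (1). Let $I$ be good for both pairs. Let $X$ be the class of elements of
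$L(\sigma',a')$ that are definable there from members of $\sigma\cup I$. We verify
the Tarski--Vaught criterion for $X$. Suppose
\[ L(\sigma',a')\models\exists u\ \psi(u,\vec x,\vec\kappa), \]
where $\vec x$ is from $\sigma$ and $\vec\kappa$ is from $I$. Then there is a finite
sequence $\vec y$ from $\sigma'$ such that
\[ L(\sigma',a')\models\exists\xi\ \psi(F(\xi,\vec y),\vec x,\vec\kappa). \]
Applying (1) once for each coordinate, we may take $\vec y$ from $\sigma$. The least
$\xi$ then gives a witness in $X$. So $X\prec L(\sigma',a')$.

By (1), we also have $X\cap\sigma'=\sigma$. Hence the transitive collapse of $X$
sends $\sigma'$ to $\sigma$ and $a'$ to $a$, and its range is $L(\sigma,a)$. Let $j$
be its inverse. If $\kappa\in I$ and $I\cap\kappa$ has order type $\kappa$, then
$X\cap\kappa$ has order type $\kappa$, and so $j(\kappa)=\kappa$. There is a proper
class of such $\kappa$. Computing both theories with them gives (2).
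\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
In $V$, let $S=\Th(\R,A)$, coded as a set of reals. By uniformization, there is
$f\colon\R\to\R$ such that
\[ \exists y\ (\varphi,\vec x^{\frown}y)\in S\ \Longrightarrow\
   (\varphi,\vec x^{\frown}f(\varphi,\vec x))\in S. \]
Say that $\sigma$ is \emph{$f$-closed} if $f(\varphi,\vec x)\in\sigma$ for all
$\varphi$ and all $\vec x\in\sigma^{<\omega}$. By Lemma \ref{hull}, $V$ satisfies
\begin{equation}\tag{$*$}
\forall z\ \bigl[\sigma_z\text{ is $f$-closed}\ \to\
   \Th(\sigma_z,A\cap\sigma_z)=S\res\sigma_z\bigr].
\end{equation}
The theory $\Th(\sigma_z,A\cap\sigma_z)$ is read off from the sharp of a real. So
$(*)$ is a sentence of second order arithmetic in the predicates $A$, $S$, and
$\Code(f)$.

Let $\sigma=\R^{V[G]}$ and $\sigma'=\R^{V[G*H]}$. Let $W$ be a
$\Col(\omega,\sigma')$-generic extension of $V[G*H]$. Then $W$ is a set generic
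extension of $V$, in which $\sigma$ and $\sigma'$ are countable. By Lemma
\ref{absorb} and Corollary \ref{proj}, the sentence $(*)$ holds in $W$ for $A^{W}$,
$S^{W}$, and $f^{W}$.

By Lemma \ref{code}, the function $f^{V[G]}$ is total on $\sigma$. It agrees with
$f^{W}$ there, because $\Code(f)^{V[G]}=\Code(f)^{W}\cap V[G]$. Thus $\sigma$ is
$f^{W}$-closed. For the same reason, so is $\sigma'$. Now $(*)$ gives
\[ \Th(\sigma,A^{V[G]})=S^{W}\res\sigma\quad\text{and}\quad
   \Th(\sigma',A^{V[G*H]})=S^{W}\res\sigma'. \]
Therefore
\[ \Th(\sigma,A^{V[G]})=\Th(\sigma',A^{V[G*H]})\res\sigma. \]
Both sides are computed in the same way in $V[G*H]$, and
$A^{V[G]}=A^{V[G*H]}\cap\sigma$. Lemma \ref{hull}, applied in $V[G*H]$, gives the
required embedding.
\end{proof}

\end{document}
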